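\documentclass[11pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\up}{\mathit{up}}
\newcommand{\down}{\mathit{down}}
\newcommand{\dep}{\mathit{dep}}
\newcommand{\cnt}{\mathit{count}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Dynamic Distribution-Sensitive Point Location\\ with Logarithmic Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that dynamic planar point location can be made distribution-sensitive at no asymptotic cost in space or update time. Let OPT be the expected query time of the best linear decision tree for the current subdivision. Given an oracle for the probabilities of polygons of constant complexity, we maintain a convex subdivision of size $n$ in $O(n)$ space so that a query takes $O(\OPT)$ expected time and $k$ edge updates take $O(k\log n)$ amortized time. The bounds of Cheng and Lau (SoCG 2020) were $O(n\log^2 n)$ space and $O(k\log^5 n)$ time. Our bounds extend to all connected subdivisions if the distribution can be sampled. They also hold, amortized over the queries, if nothing is known about the distribution. For convex subdivisions, we further give a self-adjusting structure that handles arbitrary query sequences. As an application, a Voronoi diagram can be built incrementally in $O(n\log n)$ expected time with optimal expected query time at every stage.
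\end{abstract}

\section{Introduction}

A point location query asks for the face of a planar subdivision that contains a given point. For a static subdivision with $n$ edges, $O(n)$ space and $O(\log n)$ query time have long been known~\cite{EGS86,K83,ST86}. The dynamic problem, in which edges are inserted and deleted, took much longer~\cite{ABG06,BJM94,CN18,CJ92}. For connected subdivisions, Chan and Nekrich~\cite{CN18} obtained $O(\log n)$ query time with $O(\log^{1+\eps} n)$ update time, and Nekrich~\cite{N21} reduced the update time to $O(\log n)$ in linear space.

If the queries follow a distribution, the natural benchmark is the least expected time OPT of a linear decision tree that locates points in the subdivision. It can be far below $\log n$. Static structures with $O(\OPT)$ expected query time are known for faces of constant size~\cite{AMMW07,I04}, for connected subdivisions~\cite{CDILM12}, and for general subdivisions~\cite{ABC17,BDDDKM10}. There are also self-adjusting structures that compete with the best tree for an online query sequence in a static subdivision~\cite{CL17,IM12}.

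Cheng and Lau~\cite{CL20} combined the two lines of work. They assume a \emph{probability oracle}, which gives the probability of any polygon of constant complexity in $O(1)$ time. They maintain a convex subdivision with $O(\OPT)$ expected query time, $O(n\log^2 n)$ space and construction time, and $O(k\log^5 n)$ amortized time for $k$ edge updates. (The journal version, as we recall it, lowers the exponent five to four.) We know of no later improvement. They ask whether updates can be faster, whether connected subdivisions can be handled, and whether the assumption of a fixed distribution can be dropped.

We address all three questions. Each structure below uses $O(n)$ space, is built in $O(n\log n)$ time, and spends $O(\log n)$ amortized time per edge update.
\begin{itemize}
\item For convex subdivisions and the probability oracle, which is the setting of~\cite{CL20}, every query takes $O(\OPT)$ expected time (Theorem~\ref{thm:convex}).
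\item For convex subdivisions and an arbitrary query sequence, the total query time is competitive with every fixed linear decision tree, each search in the tree being stopped as soon as it determines the current face (Theorem~\ref{thm:adaptive}).
\item For connected subdivisions, every query takes $O(\OPT)$ expected time if we can sample from the distribution (Theorem~\ref{thm:connected}). With no oracle at all, the same bound holds amortized over the queries, and the distribution may change occasionally (Theorem~\ref{thm:nooracle}).
\end{itemize}
The space and update bounds equal those of the best known structure that ignores the distribution~\cite{N21}. Section~\ref{sec:conclusion} lists the cases that we leave open.

\section{Overview}

All our structures consist of $O(\log\log n)$ levels, which a query tries in turn. The level with parameter $d$ has size $2^{O(d)}$ and runs in $O(d)$ time. It may fail, but it rarely fails on a point that the best tree locates with $d$ comparisons, because that tree has at most $2^d$ such leaves. Section~\ref{sec:model} defines the model and shows that this suffices. Caches of increasing size, and the counting of shallow leaves, appear in~\cite{CL17,CL20}. The new task is to update each level in time logarithmic in its size. For this reason we do not triangulate the faces.

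Section~\ref{sec:convex} treats convex subdivisions. A face is represented by a path of two segments, and a level stores the paths of the most probable faces. Vertical ray shooting among these paths leaves two candidate faces. Each candidate is checked by a search along its boundary that stops at the first conclusive chord or tangent, in the spirit of the hierarchy of Dobkin and Kirkpatrick~\cite{DK90}. Section~\ref{sec:adaptive} replaces probabilities by move-to-front and splaying.

Section~\ref{sec:connected} treats arbitrary faces. As in the static structures of~\cite{ABC17,BDDDKM10}, a level partitions the plane according to the distribution alone, and it answers a query if no edge meets the cell of the query point. The difficulty is that one edge can meet polynomially many cells, so we cannot afford to record which cells are empty. Instead we sort the edges into $2^{O(d)}$ types and retain only the lowest and the highest edge of each type. An update changes at most two of these representatives. We show that the representatives, together with some one-dimensional counters, decide at query time whether a cell is empty and which face contains it.

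\section{Dynamic subdivision}
\label{sec:model}

A \emph{subdivision} $\cal S$ is a finite set of closed segments, called edges, any two of which are disjoint or meet only in a common endpoint. Its \emph{faces} are the connected components of the plane minus the edges. We write $n$ for the number of edges, which is within a constant factor of the number of vertices. An \emph{edge update} inserts or deletes one edge and must leave a subdivision. Splitting an edge counts as three edge updates. We use the real RAM, logarithms are binary, and $x(p)$ is the abscissa of a point $p$.

Every edge consists of two half-edges, each having a face on its left, and the half-edges link up into \emph{boundary cycles}. Each cycle has a record that serves as its name. A query $q$ returns the record of a boundary cycle of the face that contains $q$. In a connected subdivision, every face has exactly one boundary cycle, so the record identifies the face. We assume that query points do not lie on edges. For a query distribution $\mu$, this means that the edges have probability zero. Nothing else is assumed about $\mu$.

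A \emph{linear decision tree} $T$ is a binary tree in which every internal node tests whether $q$ lies in some open or closed halfplane. The \emph{region} of a node is the set of points whose search visits it, and $\dep(q)$ is the depth of the leaf reached by $q$. We call $T$ a \emph{point location tree} for $\cal S$ if, for every $q$ not on an edge, the region of that leaf lies in the face containing $q$. Define $\OPT = \OPT({\cal S},\mu)$ as the infimum of $1 + \mathrm{E}[\dep(q)]$ over these trees.

One may prefer to require only that the region lie in the \emph{closure} of the face. Our proofs for convex subdivisions use only this weaker condition. So do those of Section~\ref{sec:connected}, provided that lines have probability zero and every edge separates two distinct faces.

\subsection{Backup structure}

A segment \emph{covers} $\xi \in \real$ if its endpoints have abscissas $\xi_1 \le \xi < \xi_2$. The edges that cover $\xi$ are ordered by their heights at $\xi$, with ties broken by slope. Two edges are ordered in the same way at every abscissa that both cover. Among the segments that cover $x(q)$, let $\up(q)$ be the lowest that passes through or above $q$, and let $\down(q)$ be the highest that passes through or below $q$. These are vertical ray shooting queries under the usual symbolic perturbation.

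\begin{theorem}[Nekrich~\cite{N21}]
\label{thm:ray}
A set of $N$ non-crossing segments can be maintained in $O(N)$ space so that an insertion, a deletion, and a vertical ray shooting query take $O(\log N)$ time each.
\end{theorem}

We use this result as a black box and need its update bound only in the amortized sense. With~\cite{CN18} in its place, the update time in Theorems~\ref{thm:convex} and~\ref{thm:connected} becomes $O(\log^{1+\eps} n)$ per edge.

We store all edges as in Theorem~\ref{thm:ray}. Following~\cite{CJ92}, we also cut each boundary cycle open and keep it in a concatenable queue, namely a 2-3 tree whose root points to the record. Using a dictionary of the vertices and a search tree of the edges around each vertex, an edge update finds its place in the cycles in $O(\log n)$ time. It changes the successors of $O(1)$ half-edges, so it amounts to $O(1)$ splits and concatenations. We also keep a pointer to the cycle of the unbounded face that passes through the lexicographically smallest vertex.

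If $\up(q)$ exists, its leftward half-edge bounds the face containing $q$. Otherwise that face is unbounded. So this \emph{backup structure} answers any query in $O(\log n)$ time.

Let $n'$ be the number of edges at the last rebuild, or 2 if that is larger. We rebuild after $n'/2$ edge updates, so $n = \Theta(n')$. Every rebuild will take $O(n\log n)$ time, which is $O(\log n)$ amortized per edge update.

\subsection{Querying level by level}

Throughout, $d_i = 4^i$. A structure has levels $0,\ldots,t$, where $d_{t+1} = \Theta(\log n)$. An attempt at level $i$ takes $O(d_i)$ time and either returns the correct answer or fails. We try the levels in increasing order, and use the backup structure if all fail. For bounded $n$ there may be no levels. No query takes more than $O(\log n)$ time.

\begin{lemma}
\label{lem:levels}
Suppose that, for every point location tree and every $i \le t$,
\[
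\Pr[\text{level $i$ fails and } \dep(q) \le d_i] = O(2^{-d_i}),
\]
with an absolute constant. Then the expected query time is $O(\OPT)$.
\end{lemma}
\begin{proof}
The first attempt costs $O(1)$, and a failure at level $i$ causes an attempt of cost $O(d_{i+1}) = O(d_i)$. So the expected time is
\[
O\Bigl(1 + \sum_i d_i \Pr[\dep(q) > d_i] + \sum_i d_i 2^{-d_i}\Bigr).
\]
The second sum is $O(1)$. The first is at most $\frac43 \mathrm{E}[\dep(q)]$, because the numbers $d_i$ below any $h$ add up to at most $4h/3$.
\end{proof}

\section{Dynamic convex subdivision}
\label{sec:convex}

A connected subdivision is \emph{convex} if its bounded faces are convex and its unbounded face is the complement of a closed convex polygon $\Pi$. As in~\cite{CL20}, a \emph{general-update sequence} of size $k$ consists of $k$ edge updates that turn one convex subdivision into another with the same $\Pi$. Queries and rebuilds take place between such sequences. We put no condition on the intermediate subdivisions. The \emph{polygon of a face} is its closure if it is bounded, and $\Pi$ otherwise.

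\subsection{Searching a convex polygon}
\label{sec:search}

A \emph{chain} is a maximal run of consecutive half-edges of a boundary cycle that all point strictly rightward or all point strictly leftward. In any subdivision, a chain is an $x$-monotone path. An edge update changes the chains by $O(1)$ splits, concatenations, and creations or removals of one-edge chains. In a convex subdivision, the cycle of a face has exactly two chains, the upper and the lower chain of its polygon.

A \emph{chain tree} is a binary search tree on some of the edges of a chain, ordered from left to right. Every subtree, possibly empty, has a subchain. The whole tree has the whole chain. If a subtree has the subchain from $a$ to $b$ and its root is the edge $uv$, where $x(u) < x(v)$, then its left and right subtrees have the subchains from $a$ to $u$ and from $v$ to $b$.

The following procedure compares $q$ with an upper chain. It starts with the whole tree and maintains $x(a) < x(q) < x(b)$ for the current subchain.

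\medskip
\noindent{\sc Search}$(q)$:
\begin{enumerate}
\item If $q$ is on or below the chord $ab$, return \emph{below}.
\item If the current subtree is empty, give up.
\item Visit its root $uv$. If $q$ is on or above the line through $uv$, return \emph{above}. Otherwise, if $x(u) \le x(q) \le x(v)$, return \emph{below}.
\item \emph{Move} to the left subtree if $x(q) < x(u)$ and to the right subtree otherwise. Go to step~1.
\end{enumerate}

To \emph{test} $q$ against the polygon $K$ of a face, we first check whether $x(q)$ is strictly inside the $x$-range of $K$. If not, $q$ is outside $K$. Otherwise we run {\sc Search} on the upper chain, and its mirror image on the lower chain. The answers are correct because chords lie in $K$, the lines through its edges support $K$, and $q$ is not on its boundary. The first upper chord is on or above the first lower chord, so at most one of the two searches gets past its first step. A test with \emph{budget} $j$ also gives up if a search has made $j$ moves and is not then stopped by step~1.

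Let $R$ be a non-empty intersection of $\delta$ halfplanes. We define a set $Z(R)$ of at most $\delta+1$ numbers. If $R$ is bounded, include the abscissas of the vertices of its closure. If $R$ avoids the interior of $\Pi$, fix a line that weakly separates $R$ from $\Pi$ and touches $\Pi$, and include the abscissa of one corner of $\Pi$ on it. Note that $Z(R)$ depends only on $R$ and $\Pi$.

\begin{lemma}
\label{lem:critical}
Let $q$ lie in a face $F$, and suppose that $R$ contains $q$ and lies in the closure of $F$. If the test of $q$ against the polygon of $F$ gets past step~1 on the subchain from $a$ to $b$, then $[x(a),x(b)]$ contains a number in $Z(R)$.
\end{lemma}
\begin{proof}
By symmetry, consider the upper chain, so $q$ is strictly above $ab$.

Suppose that $F$ is bounded and that no vertex of the closure of $R$ has its abscissa in $[x(a),x(b)]$. As $x(q)$ lies in this interval, the top boundary of the closure over the interval is a single segment. Its ends lie in the closure of $F$, hence on or below $a$ and $b$. So $q$ is on or below $ab$, a contradiction.

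Suppose that $F$ is unbounded, and let $\ell$ and $p$ be the line and the corner chosen for $R$. The point $q$ is vertically above a point of $\Pi$, and $x(q)$ is strictly inside the $x$-range of $\Pi$. Hence $\ell$ is not vertical, $\Pi$ is on or below $\ell$, and $q$ is on or above $\ell$. In particular, $p$ is a vertex of the upper chain. Assume that $x(p) < x(a)$. Then the search has moved right at the edge $a'a$ that precedes $a$, after finding $q$ strictly below the line through $a'a$. But $\ell$ passes on or above $a$, and by convexity its slope is at least that of $a'a$. So $q$ is on or above the line through $a'a$, a contradiction. The case $x(p) > x(b)$ is symmetric.
\end{proof}

\subsection{Structure definition}

Fix an axis-parallel rectangle $B \supseteq \Pi$. A query outside $B$ is answered at once. Let $D = \lceil \log n' \rceil$, and let $\Phi(\xi) = \mu(\{q \in B : x(q) \le \xi\})$, which the oracle provides.

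\paragraph*{Chain trees} For $0 \le j \le D$, the \emph{$j$-index} of an abscissa $\xi$ is $\min\{\lfloor 2^j\Phi(\xi) \rfloor, 2^j-1\}$. The \emph{rank} of a non-vertical edge is the largest $j \le D$ for which its endpoints have the same $j$-index. It is computed by bisection in $O(D)$ time.

If the least rank in a subchain is $j < D$, then only one edge has this rank. Indeed, all vertices of the subchain have the same $j$-index, so their $(j+1)$-indices take two values and are monotone. The chain tree has this edge as its root and is defined recursively on both sides. Edges of rank $D$ are omitted. This is a Cartesian tree~\cite{V80} in which ranks strictly increase downward, so its height is at most $D$. We can split it along one search path, and concatenate two such trees by merging their facing boundary paths by rank. Both operations take $O(D)$ time. Each chain is also kept in a concatenable queue whose root points to its chain tree and its end vertices.

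\paragraph*{Spines} The \emph{spine} of a bounded face $F$ is the two-segment path from the first vertex of its upper chain, through the average of its vertices, to the last vertex of its upper chain. Apart from its two ends, it lies in $F$. So spines do not cross.

If $q \in F$, the spine of $F$ covers $x(q)$, and the vertical segment from $q$ to this spine lies in $F$. Therefore, in any set of spines that includes the spine of $F$, one of $\up(q)$ and $\down(q)$ belongs to that spine.

\paragraph*{Levels} Let $t$ be the largest index with $3d_t \le D$. Level $i$ stores, as in Theorem~\ref{thm:ray}, the spines of the bounded faces of probability at least $4^{-d_i}$. There are at most $4^{d_i}$ of them.

\subsection{Querying}
\label{sec:convexquery}

At level $i$, we compute $\up(q)$ and $\down(q)$ among the stored spines, which gives at most two candidate faces. We test $q$ against their polygons and against $\Pi$, each with budget $3d_i$. The attempt succeeds if $q$ is found to be inside a candidate or outside $\Pi$. It takes $O(d_i)$ time.

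\begin{lemma}
\label{lem:convexfail}
For every point location tree, $\Pr[\text{level $i$ fails and } \dep(q) \le d_i] \le 2 \cdot 2^{-d_i}$.
\end{lemma}
\begin{proof}
Write $d = d_i$ and $j = 3d$. At most $2^d$ leaves have depth at most $d$, so it suffices to show that the failing points in the region $R$ of such a leaf have probability at most $2 \cdot 4^{-d}$. We may assume that $R$ contains a point off the edges, so it lies in the closure of a face $F$. If $F$ is bounded and $\mu(F) < 4^{-d}$, we are done.

Otherwise, every query in $R \cap B$ is tested against the polygon of $F$. If that test gives up, it has got past step~1 on a subchain that was reached by $j$ moves or has an empty subtree. In both cases all edges of the subchain have rank at least $j$, so its vertices share a $j$-index. By Lemma~\ref{lem:critical}, this is the $j$-index of some $z \in Z(R)$.

For each $z$ and each of the two chains, the vertices having the $j$-index of $z$ form a single subchain, say from $a$ to $b$. The points $q \in B$ with $x(a) < x(q) < x(b)$ have probability at most $\Phi(x(b)) - \Phi(x(a)) \le 2^{-j}$. Every failing point of $R$ is in one of these sets. Their total probability is at most $2(d+1)8^{-d} \le 2 \cdot 4^{-d}$.
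\end{proof}

\subsection{General-update sequence}
\label{sec:convexupdate}

For each non-vertical half-edge, the oracle gives the probability of the points of $B$ that lie below it and whose abscissas it covers. Count this positively for a leftward half-edge and negatively for a rightward one. The sum over the cycle of a bounded convex face is the probability of that face. We augment the nodes of the cycle queues with these sums, with the number and the vector sum of the vertices, and with pointers to one leftward and one rightward half-edge. The two chains, the probability, and the spine of a face are then available in $O(\log n)$ time.

We process the $k$ edge updates one at a time. Before an update modifies a cycle, we delete its spine from the levels that still hold it. We then update the backup structure and the chain trees in $O(\log n)$ amortized time. At the end, $O(k)$ cycles are new or modified, and every other cycle bounds the same face as before. For each new or modified cycle we find its chains and, if its face is bounded, insert its spine into the appropriate levels. Inserting or deleting a spine at all levels takes $O(\sum_{i \le t} d_i) = O(\log n)$ amortized time.

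The levels hold $O(4^{d_t}) = O(n)$ segments in total, and each half-edge is in at most one chain tree. We construct the structure by inserting the edges one at a time and then the spines. Lemmas~\ref{lem:levels} and~\ref{lem:convexfail} now give the following.

\begin{theorem}
\label{thm:convex}
Given a probability oracle for the query distribution, a convex subdivision with $n$ edges can be maintained with the following guarantees.
\begin{itemize}
\item Every query takes $O(\OPT)$ expected time, where {\rm OPT} refers to the current subdivision.
\item The space is $O(n)$ and the construction time is $O(n\log n)$.
\item A general-update sequence of size $k \le n/2$ takes $O(k\log n)$ amortized time.
\end{itemize}
\end{theorem}

A longer sequence is handled by a rebuild in $O(k\log k)$ time.

\begin{corollary}
Given a probability oracle, the Voronoi diagram of $n$ sites, clipped to a fixed rectangle, can be constructed by inserting the sites in random order in $O(n\log n)$ expected time so that, at every stage, a query takes $O(\OPT)$ expected time with respect to the current diagram.
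\end{corollary}
\begin{proof}
The randomized incremental algorithm makes $O(n)$ edge updates and takes $O(n\log n)$ time, both in expectation~\cite{GKS92}. The updates caused by one site form a general-update sequence.
\end{proof}

\section{Allowing arbitrary query sequences}
\label{sec:adaptive}

We keep the subdivision convex, but now there is no distribution and no oracle. The initial subdivision has $n_0$ edges. General-update sequences of total size $U$ are interleaved with arbitrary queries $q_1,\ldots,q_m$. In this section, $n$ is the largest number of edges at any time.

\subsection{Revised structure}

Each chain tree is now a splay tree~\cite{ST85} on all edges of its chain. The bounded faces are kept in a list. A face is moved to the front when a query falls into it. An update removes the faces whose cycles it modifies, and the resulting faces are appended at the end of the general-update sequence.

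Level $i$ stores the spines of the first $2^{d_i}$ faces of the list. The last level $t$ is the first with $2^{d_t} \ge 2n'$, so it holds all faces, and the total space is $O(n)$. Each level points to its last face, and each face knows the first level that holds it. Removing or appending a face changes $O(1)$ spines per level and takes $O(\log n)$ amortized time. Moving a face from position $\rho$ to the front exchanges one spine at each level with $2^{d_i} < \rho$ and takes $O(1+\log\rho)$ amortized time. A periodic rebuild recomputes the levels but keeps the list and the splay trees.

A query makes the attempts of Section~\ref{sec:convexquery} for $i = 0,1,2,\ldots$ until one succeeds, using the spines of level $t$ when $i > t$. We then splay the last node visited by the successful test, if there is one, and move the face to the front if it is bounded.

Let $F_j$ be the face that contains $q_j$, and let $\rho_j$ be its position in the list, with $\rho_j = 1$ for the unbounded face. Let $\lambda_j$ be the number of nodes visited by the complete test of $q_j$ against the polygon of $F_j$. An attempt succeeds once $d_i \ge \max\{\lambda_j, \log\rho_j\}$. So the query takes $O(1+\lambda_j+\log\rho_j)$ amortized time.

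\subsection{Analysis}

Fix any linear decision tree $T$. It need not be a point location tree for any of the subdivisions. Let $\delta_j$ be the depth of the first node on the search path of $q_j$ whose region lies in the closure of $F_j$, or $\infty$ if there is none. Put
\[
\mathit{cost}(T) = \sum_{j=1}^m \bigl(1+\min\{\delta_j,\log n\}\bigr).
\]
Give a node $y$ of depth $\delta$ the weight $\omega(y) = 8^{-\delta}$, and let $R_y$ be its region. Nodes with empty regions are ignored.

\begin{lemma}
\label{lem:splay}
The sum of the $\lambda_j$, plus the time for all splits and concatenations of chain trees, is $O(\mathit{cost}(T) + (n_0+U)\log n)$.
\end{lemma}
\begin{proof}
Let $\nu$ be the measure on $\real$ obtained by placing mass $\omega(y)$ on every number in $Z(R_y)$, for every node $y$. Its total mass is at most $\sum_{\delta \ge 0} 2^\delta(\delta+1)8^{-\delta} < 2$. Give each non-vertical edge $uv$ the weight $1/n + \nu([x(u),x(v)])$. This weight never changes, and every chain has total weight at most 5.

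Take as potential the sum of the logarithms of all subtree weights. By the access lemma~\cite{ST85}, splaying a node whose subtree has weight $s$, in a tree of weight $W$, makes at most $3\log(W/s)+1$ rotations amortized. As $1/n \le s \le W \le 5$, every splay, split, and concatenation costs $O(\log n)$ amortized, and so does creating or removing a one-node tree. The potential drops by $O((n_0+U)\log n)$ over the whole sequence.

The splay for $q_j$ makes at least $\lambda_j - 1$ rotations. The splayed node was visited, so its subchain got past step~1. If $\delta_j < \infty$, Lemma~\ref{lem:critical} shows that the closed $x$-range of this subchain has $\nu$-measure at least $8^{-\delta_j}$. The subtree consists of all edges of the subchain, so $s \ge 8^{-\delta_j}$. The amortized cost of the splay is therefore $O(1+\min\{\delta_j,\log n\})$.
\end{proof}

The next proof adapts the usual analysis of move-to-front~\cite{BSTW86} to a changing set of items.

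\begin{lemma}
\label{lem:mtf}
$\sum_j \log\rho_j = O(\mathit{cost}(T) + (n_0+U)\log n)$.
\end{lemma}
\begin{proof}
Regard a face as new whenever it is appended to the list. There are $O(n_0+U)$ faces in all, and the first query in each contributes at most $\log n$. For any other query $q_j$ in a bounded face, let $q_{j'}$ be the previous query in $F_j$. Then $\rho_j \le j-j'$.

Let $W(F)$ be the total weight of the nodes whose regions meet $F$ and lie in its closure. A node counts for at most one face of a subdivision, so at any time $\sum_F W(F) \le \sum_{\delta \ge 0} 4^{-\delta} = 4/3$. If $\delta_j < \infty$, then $W(F_j) \ge 8^{-\delta_j}$. Since $\log z \le z$ for $z > 0$,
\[
\log\rho_j \le \log\bigl((j-j')W(F_j)\bigr) + \log\frac{1}{W(F_j)} \le (j-j')W(F_j) + 3\delta_j .
\]
The intervals $(j',j]$ that belong to one face are disjoint, and the face exists at all queries in them. Hence the terms $(j-j')W(F_j)$ add up to at most $4m/3$. When $\delta_j > \log n$, we use $\log\rho_j \le \log n$ instead.
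\end{proof}

The remaining update work is as in Section~\ref{sec:convexupdate}, without the probabilities.

\begin{theorem}
\label{thm:adaptive}
There is a structure for convex subdivisions that uses $O(n)$ space and no oracle, and processes any online sequence of queries and general-update sequences in total time $O(\mathit{cost}(T) + (n_0+U)\log n)$, simultaneously for all linear decision trees $T$. The bound includes the construction time.
\end{theorem}

Without updates, this is the static optimality bound of~\cite{CL17} for convex subdivisions, except that the additive term there is $O(n)$.

\section{Allowing arbitrary faces}
\label{sec:connected}

In this section, $\cal S$ is any subdivision, and queries may occur between any two edge updates. Until Section~\ref{sec:nooracle} we assume, as in~\cite{BDDDKM10}, a \emph{sampling oracle} that returns an independent point from $\mu$ in $O(1)$ time. The updates do not depend on the samples.

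\subsection{Grids}

Let $\Lambda$ be a finite set of lines. Let $X$ consist of the abscissas of its vertical lines and of all its intersection points. The lines $x = \xi$ for $\xi \in X$, and the open slabs into which they divide the plane, are the \emph{columns}. Two points of a column are in the same \emph{cell} if they have the same position (above, on, or below) relative to each non-vertical line of $\Lambda$. We call this partition the \emph{grid} of $\Lambda$. It has $O(|\Lambda|^3)$ cells, each convex, of constant complexity, and of dimension 0, 1, or 2. The cells of a column are ordered from bottom to top, so two binary searches locate a point~\cite{DL76}.

For a finite point set $P$ that is not collinear, let $G(P)$ be the grid of all lines through two points of $P$. We call $P$ an \emph{$\eps$-net} if it meets every intersection of two open halfplanes that has probability more than $\eps$. A line \emph{cuts} a cell if the affine function defining the line does not have constant sign ($+$, $0$, or $-$) on the cell. The next lemma is a variant of the test set argument for partition trees~\cite{M92}.

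\begin{lemma}
\label{lem:cut}
If $P$ is an $\eps$-net, the cells of $G(P)$ cut by any one line have total probability at most $6\eps$.
\end{lemma}
\begin{proof}
Let the line be $f = 0$. In the three-dimensional space of affine functions, consider the polyhedral cone of all $g$ such that, for every $p \in P$, we have $g(p) \ge 0$ if $f(p) \ge 0$ and $g(p) \le 0$ if $f(p) \le 0$. It contains $f$. It is pointed, because only the zero function vanishes on all of $P$. By Carath\'eodory's theorem, $f$ is a sum of at most three non-zero functions $g_r$ on extreme rays of the cone. Each $g_r$ satisfies two independent constraints with equality, so it vanishes at two points of $P$. It therefore has constant sign on every cell.

If no two of the $g_r$ have strictly opposite signs on a cell, then $f$ has constant sign there. So every cut cell lies in one of the at most six sets $\{g_r > 0\} \cap \{g_{r'} < 0\}$. These sets contain no point of $P$, so each has probability at most $\eps$.
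\end{proof}

The $\eps$-net theorem~\cite{BEHW89,HW87} states that, for ranges of bounded VC-dimension, $O(\frac{1}{\eps}\log\frac{1}{\eps\beta})$ independent samples form an $\eps$-net with probability at least $1-\beta$. Let $P_i$ consist of three fixed non-collinear points and the first $c_0 8^{d_i}$ samples. For a suitable integer constant $c_0$, the set $P_i$ is a $4^{-d_i}$-net with probability at least $1 - 2^{-d_i}$.

Let $G_i = G(P_i)$, and let $X_i$ be the set of abscissas that defines its columns. Choose a point, the \emph{anchor}, in each cell of $G_i$. Let $A_i$ be the set of anchors of $G_0,\ldots,G_i$, and let $Y_i$ consist of $X_i$ and the abscissas of the points in $A_i$. The sets $X_i$, $A_i$, and $Y_i$ all grow with $i$.

\subsection{Structure definition}

\paragraph*{Types} Map the line $y = \alpha x + \beta$ to the dual point $(\alpha,\beta)$, and map an anchor $(x,y)$ to the dual line $\beta = y - x\alpha$. The \emph{level-$i$ type} of a non-vertical edge consists of:
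\begin{itemize}
\item for each endpoint, the element of $Y_i$ or the gap of $Y_i$ that contains its abscissa;
\item the cell, in the grid of the dual lines of $A_i$, that contains the dual point of its line.
\end{itemize}
The type determines how the abscissas of the endpoints compare with every element of $Y_i$, and whether each point of $A_i$ is above, on, or below the line of the edge. It is computed in $O(d_i)$ time.

The number of types, and the time and space needed to build the static structures above, are polynomial in $|P_i|$. So they are at most $2^{c_1 d_i}$ for a constant $c_1$. Let $t$ be the largest index with $2^{c_1 d_t} \le \sqrt{n'}$.

\paragraph*{Representatives} Let $E_{t+1}$ be the set of all edges. For $i = t,\ldots,0$, take the edges of $E_{i+1}$ that cover at least one element of $Y_i$, and group them into \emph{classes} by their level-$i$ types. The edges of a class cover a common abscissa, so they are vertically ordered. Let $E_i$ consist of the lowest and the highest edge of every class. Then $\log|E_i| = O(d_i)$ for all $i \le t+1$.

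To \emph{trim} an edge at level $i$ is to keep its part between the leftmost and the rightmost line $x = \xi$, $\xi \in X_i$, that it meets. An edge that meets fewer than two such lines is discarded.

\paragraph*{Levels} The backup structure serves as level $t+1$. Each level $i \le t$ stores the following.
\begin{enumerate}
\item[(a)] A table indexed by type, which holds each class in a balanced search tree in vertical order.
\item[(b)] Two ray shooting structures, one for $E_i$ and one for the trimmed edges of $E_i$.
\item[(c)] For each cell $c$ of $G_i$, the number $\cnt(c)$ of edges of $\cal S$ that meet $c$ and have an endpoint in the column of $c$. The counts are stored implicitly. Each column has a static balanced tree over its cells, and $\cnt(c)$ is the sum of the integers on the path to $c$. Reading one count, and adding $\pm 1$ to an interval of counts, take $O(d_i)$ time.
\item[(d)] For each boundary cycle that uses an edge of $E_i$, a concatenable queue of its half-edges from $E_i$, in the same order as at level $i+1$. The root points to the record of the cycle. In the queue at level $i+1$, these half-edges are \emph{marked} and linked to their copies, and every node knows whether it has a marked descendant.
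\end{enumerate}
Level $t$ takes $O(n)$ space, and each lower level takes $O(\sqrt{n})$ space.

\subsection{Querying}

\begin{lemma}
\label{lem:rep}
Let $a$ be an anchor of $G_i$. Computing $\up(a)$ or $\down(a)$ in either structure of~{\rm (b)} gives the same result as if that structure were built on all edges of $\cal S$.
\end{lemma}
\begin{proof}
By symmetry, consider $\up(a)$. For the first structure, call an edge of $\cal S$ \emph{eligible} if it covers $x(a)$ and passes through or above $a$. For the second, require this of the edge trimmed at level $i$. For $i \le j \le t$, eligibility is determined by the level-$j$ type, since $X_i \cup \{x(a)\} \subseteq Y_j$ and $a \in A_j$.

If no edge is eligible, there is nothing to prove. Otherwise let $e$ be the lowest eligible edge. It is in $E_{t+1}$. Suppose that $e \in E_{j+1}$ for some $j \ge i$. As $e$ covers $x(a) \in Y_j$, it belongs to a class at level $j$. All edges of that class are eligible, so $e$ is the lowest of them and $e \in E_j$. By induction, $e \in E_i$.
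\end{proof}

The next lemma separates the edges that span a column from those that end in it. A similar distinction underlies hereditary segment trees~\cite{CEGS94}.

\begin{lemma}
\label{lem:empty}
Let $c$ be a cell of $G_i$ with anchor $a$. Some edge of $\cal S$ meets $c$ if and only if $\cnt(c) > 0$ or $c$ meets one of the at most four edges returned as $\up(a)$ and $\down(a)$ by the structures in~{\rm (b)}.
\end{lemma}
\begin{proof}
Sufficiency is clear. Suppose that $\cnt(c) = 0$ and that an edge $e$ meets $c$ at a point $z$. Then $e$ has no endpoint in the column of $c$.

If the column is a vertical line, $e$ covers $x(a)$, and we use the first structure. If the column is an open slab, $e$ crosses it completely, and we use the second structure. In this case the trimmed edges that cover $x(a)$ are exactly those that cross the slab completely.

By symmetry, assume that $e$ passes through or above $a$. By Lemma~\ref{lem:rep}, the structure returns an edge $e^+ = \up(a)$ that extends over the whole column and is on or below $e$ throughout it. Thus $a$ is on or below $e^+$, and $z$ is on or above $e^+$. The segment $az$ lies in $c$ and meets $e^+$.
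\end{proof}

An attempt at level $i$ locates the cell $c$ of $G_i$ that contains $q$ and applies Lemma~\ref{lem:empty}. It fails if some edge meets $c$. Otherwise $q$ and the anchor $a$ of $c$ lie in the same face. By Lemma~\ref{lem:rep}, the first structure in~(b) gives the true edge $\up(a)$. If there is none, the face is unbounded. If there is one, we walk from its leftward half-edge to the root of its queue in~(d) and return the record found there. The attempt takes $O(d_i)$ time.

\begin{lemma}
\label{lem:connectedfail}
For every point location tree, $\Pr[\text{level $i$ fails and } \dep(q) \le d_i] \le 7 \cdot 2^{-d_i}$, where the probability is over the samples and the query.
\end{lemma}
\begin{proof}
Write $d = d_i$. The set $P_i$ fails to be a $4^{-d}$-net with probability at most $2^{-d}$. Assume that it is one. The tree has fewer than $2^d$ nodes of depth less than $d$. By Lemma~\ref{lem:cut}, the cells cut by the lines tested at these nodes have total probability at most $2^d \cdot 6 \cdot 4^{-d}$.

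Suppose that $\dep(q) \le d$ and that the cell $c$ of $q$ is cut by none of these lines. Then all points of $c$ reach the same leaf as $q$. So $c$ lies in a face, and the attempt succeeds.
\end{proof}

If lines have probability zero, then almost surely $q$ avoids the tested lines, and $c$ lies in the interior of the leaf region. If, moreover, every edge separates two distinct faces, an open set in the closure of a face meets no edge. This justifies the remark on closures in Section~\ref{sec:model}.

\subsection{Handling updates}

\begin{lemma}
\label{lem:update}
An edge update takes $O(\log n)$ amortized time.
\end{lemma}
\begin{proof}
Let $e$ be the edge inserted or deleted. We treat the counts, the cycles, and the representatives in turn.

\emph{Counts.} At each level, at most two columns contain an endpoint of $e$. The part of $e$ in such a column is convex, so the cells that it meets form an interval. We find the ends of the interval by binary search and add $\pm 1$ to it. The total time is $O(\sum_i d_i) = O(\log n)$.

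\emph{Cycles.} The queues at level $t+1$ undergo $O(1)$ splits and concatenations. We perform them while the half-edges of $e$ are unmarked. That is, we do so before changing the representatives in an insertion, and afterwards in a deletion. A split at level $i+1$ induces a split at level $i$, just after the copy of the last marked item before the splitting position. A concatenation at level $i+1$ induces a concatenation of the two queues at level $i$, which are reached through any marked items. If one of the two parts has no marked item, the propagation stops. Finally, for each of the $O(1)$ resulting cycles, we descend through the levels and set the record pointers at the roots. Each step from level $i+1$ to level $i$ takes $O(d_{i+1})$ time, so the total is $O(\log n)$.

\emph{Representatives.} When an edge enters $E_{i+1}$, we compute its type and insert it into its class, if it has one. At most one edge ceases to be extreme in the class and leaves $E_i$, after which the new edge may enter $E_i$. When an edge is about to leave $E_{i+1}$, we first remove it from $E_i$ if it is there. We then delete it from its class, and at most one edge becomes extreme and enters $E_i$. Changes to $E_i$ are handled recursively in the same way. Thus $E_i \subseteq E_{i+1}$ at all times, and one change to $E_{i+1}$ causes at most two changes to $E_i$.

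When an edge enters $E_i$, we insert it into the structures in~(b). We mark each of its half-edges at level $i+1$, find the preceding marked item or else the following one, and insert a copy next to the copy of that item. If there is no other marked item, we start a new queue. Removal reverses these steps.

A class operation at level $i$ and a change to $E_i$ each take $O(d_{i+1})$ amortized time. There are at most $2^{t+1-i}$ of each. The total time is of the order of
\[
\sum_{i=0}^{t} 2^{t+1-i} d_{i+1} = 2 d_{t+1} \sum_{i=0}^{t} 2^{i-t} = O(\log n). \qedhere
\]
\end{proof}

To construct or rebuild the structure, we draw $O(\sqrt{n})$ new samples, build the static parts, and insert the edges one at a time. Lemmas~\ref{lem:levels}, \ref{lem:connectedfail}, and~\ref{lem:update} give the following.

\begin{theorem}
\label{thm:connected}
Given a sampling oracle for the query distribution, any subdivision with $n$ edges can be maintained with the following guarantees.
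\begin{itemize}
\item Every query returns a boundary cycle of the face containing the query point in $O(\OPT)$ expected time, where {\rm OPT} refers to the current subdivision. Whenever the subdivision is connected, this identifies the face.
\item The space is $O(n)$ and the construction time is $O(n\log n)$.
\item An edge update takes $O(\log n)$ amortized time.
\end{itemize}
\end{theorem}

\subsection{Removing the oracle}
\label{sec:nooracle}

The queries themselves can serve as samples. Fix a sequence of $U$ edge updates and $m$ queries, starting from a subdivision with $n_0$ edges. Let $n$ be the largest number of edges at any time. The $j$-th query is made in the subdivision ${\cal S}_j$, and its point is drawn independently from an unknown distribution $\mu_j$. Let $\kappa$ be the number of indices $j$ with $\mu_{j+1} \ne \mu_j$.

\begin{theorem}
\label{thm:nooracle}
Without any oracle, the sequence can be processed online in $O(n)$ space and in total expected time
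\[
O\Bigl(\sum_{j=1}^m \OPT({\cal S}_j,\mu_j) + (n_0+U)\log n + \kappa\, n\log^2 n\Bigr),
\]
with queries answered as in Theorem~\ref{thm:connected}.
\end{theorem}
\begin{proof}
Divide the sequence into epochs. An epoch that starts with $n'$ edges (taking $n' \ge 2$ as before) ends after $\lceil n'/2 \rceil$ updates or $\lceil n'\log n' \rceil$ queries, whichever comes first. The epochs do not depend on the query points. The first $\lceil \sqrt{n'} \rceil$ queries of an epoch are answered by the backup structure alone. We then build the levels for the current subdivision, with these points as the samples.

These queries and the construction cost $O(n'\log n')$. For the first epoch this is $O(n_0\log n)$. For a later epoch we charge it to the preceding one, at $O(\log n)$ per update or $O(1)$ per query. If the distribution does not change within an epoch, Theorem~\ref{thm:connected} applies to each of its remaining queries. There are at most $\kappa$ other epochs. Each has $O(n\log n)$ queries, which take $O(\log n)$ time each.
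\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Optimal expected query time is compatible with linear space and logarithmic amortized update time, for convex and for connected subdivisions. The structures of Theorems~\ref{thm:convex} and~\ref{thm:connected} answer every query in $O(\log n)$ time, so a smaller update time for them would also improve on~\cite{N21}. We do not prove a lower bound. The constants in Section~\ref{sec:connected} are large, and we have not tried to reduce them.

Three cases remain open. First, for non-convex faces, our bound for each individual query needs samples. With only the probability oracle, we have just the amortized bound of Theorem~\ref{thm:nooracle}. Second, we do not know whether Theorem~\ref{thm:adaptive} extends to non-convex faces. Third, in a disconnected subdivision we report a boundary cycle, but we cannot tell whether two different cycles bound the same face. Even without regard to the distribution, the best update time we know for that problem with polylogarithmic query time is roughly $\sqrt{n}$~\cite{OA18}.

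\end{document}
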